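# Band-Independent Limits on the Critical Temperature near Van Hove Singularities within Strong-Coupling Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical solutions of the Eliashberg equations indicate that Van Hove singularities raise $T_c$ much less than weak-coupling theory predicts, but the sharp bounds known for these equations assume a constant density of states. We prove bounds that hold for every band structure and filling. If $\Omega_0$ is the highest boson frequency and $\lambda_Z$ the self-consistent coupling constant, then $T_c\le\Omega_0\min(\lambda_Z/2,\ 0.2177\sqrt{\lambda_Z})$. This result extends to several bands and to momentum-dependent coupling. For a momentum-independent attraction $U$, we show that $T_c\le0.187\,(U\langle\Omega^2\rangle^2)^{1/5}$ at every coupling. The optimal coefficient tends to $0.1624$ at large $U$, and every half-filled band attains it in that limit. We also prove the universal dependence of $T_c$ on $\lambda_Z$ that was observed numerically at very strong coupling. For a symmetric singularity $|E|^{-a}$, the isotope coefficient in this regime is $(1+a)/(2+3a)$.

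---

A peak in the density of states near the Fermi level supplies extra states for pairing, and in weak-coupling theory it can raise the critical temperature $T_c$ by orders of magnitude. This idea was developed for the A15 compounds and the cuprates [1], and the predicted effect is especially large for the power-law singularities of extended saddle points [2]. Strong-coupling calculations, in which the pairing boson also damps the electrons, give a much smaller gain [3]. Radtke and Norman [4] solved the Eliashberg equations for five cuprate band structures. They found a modest enhancement at fixed self-consistent coupling $\lambda_Z$, an isotope coefficient $\alpha$ near 0.4, and a collapse of their $T_c(\lambda_Z)$ curves onto one curve at very strong coupling. Recent Monte Carlo work on the attractive Hubbard model also finds little gain from strengthening the singularity [5].

Calculations for particular bands cannot exclude that some other band does far better. Exact statements are available when the density of states is constant. For that case, Allen and Dynes [6] found the asymptote $T_c\simeq C\sqrt{\lambda\langle\Omega^2\rangle}$, and Kiessling, Altshuler, and Yuzbashyan [7] established it rigorously, with $C=0.182726\ldots$. Kondratev and Rens [8] have now proved that this asymptote is an upper bound at all couplings, as Leavens had asserted. These theorems do not apply at a divergent Van Hove singularity, where the conventional $\lambda$ is infinite.

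In this paper, we remove the restriction on the band structure and obtain three results. The first, Eq. (5), is a closed-form ceiling on $T_c$ at given $\lambda_Z$, which is sharp at weak coupling. The second, Eqs. (13) and (23), is a ceiling at given bare coupling, which is sharp at strong coupling. The third, Eqs. (18) and (25), proves the collapse seen in Ref. [4] and bounds the deviation from it. The closest earlier results concern two special models. Rademaker *et al.* [9] obtained $T_c\simeq\lambda_Z\Omega_0/2$ for weak, perfectly forward scattering, and Ojajärvi *et al.* [10] found numerically that $T_c$ grows as the 0.2 power of the coupling in a flat band. We show that no band structure can exceed either law.

We use the standard single-exchange formalism [11] with $\hbar=k_B=1$ and $\omega_n=(2n+1)\pi T$. The normal state and the linearized gap equation are given by

$$
\Sigma(\mathbf k,i\omega_n)=T\sum_{\mathbf k',m}V_{\mathbf{kk}'}(\omega_n-\omega_m)\,G(\mathbf k',i\omega_m),\qquad G^{-1}=i\omega_n+\mu-E_{\mathbf k}-\Sigma, \tag{1}
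$$

$$
r\,\phi(\mathbf k,n)=T\sum_{\mathbf k',m}V^{p}_{\mathbf{kk}'}(\omega_n-\omega_m)\,|G(\mathbf k',i\omega_m)|^2\,\phi(\mathbf k',m). \tag{2}
$$

Here $\mathbf k$ includes a band index, $\phi$ is bounded, and

$$
V_{\mathbf{kk}'}(\nu)=\int u_{\mathbf{kk}'}(d\Omega)\,v_\Omega(\nu),\qquad v_\Omega(\nu)=\frac{\Omega^2}{\Omega^2+\nu^2}, \tag{3}
$$

with $u\ge0$ and $\sum_{\mathbf k'}V_{\mathbf{kk}'}(0)$ bounded. We require only $|V^p|\le V$, so phonons and spin fluctuations are both allowed. We consider physical solutions, meaning those with a spectral representation

$$
G(\mathbf k,i\omega_n)=\int\frac{A(\mathbf k,dx)}{i\omega_n-x}, \tag{4}
$$

where $A$ is a probability measure. We do not assume that the solution is unique. A solution is unstable if Eq. (2) has an eigenvalue $r\ge1$, and it is at a transition if the largest eigenvalue equals one. We define $T_c$ as the supremum of the unstable temperatures.

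We will call the momentum-independent case the isotropic model. It has $V^p=V=U\langle v_\Omega\rangle$, where the brackets average over a normalized spectrum with finite fourth moment. The momentum sum becomes an integral over a normalized density of states $N(E)$ of finite width $W$, which may contain any singularities, including delta functions. The model of Ref. [4] is the Einstein case, with $U=2g^2/\Omega_0$. Following that work, we put $Z(\mathbf k,n)=1-\mathrm{Im}\,\Sigma(\mathbf k,i\omega_n)/\omega_n$ and $\lambda_Z=Z(\mathbf k,0)-1$. When this quantity depends on $\mathbf k$, $\lambda_Z$ denotes its supremum over all states.

Some limitations should be stated before we proceed. Our results are theorems about Eqs. (1) and (2), which omit vertex corrections and take the boson spectrum as given. Very strong coupling is a formal limit of these equations, since polaronic effects intervene in lattice models [12]. Also, $\lambda_Z$ is evaluated at the temperature in question and need not equal the transport coupling constant. We omit the Coulomb pseudopotential. In the isotropic model it subtracts a positive semidefinite term from the symmetrized kernel, so the upper bounds survive its inclusion.

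We begin with the bound at given $\lambda_Z$. *If the boson spectrum lies in $(0,\Omega_0]$, every unstable solution satisfies*

$$
\lambda_Z\,F\!\left(\frac{\Omega_0}{2T}\right)\ge1,\qquad F(b)=b\tanh b-\frac{8b^2}{4b^2+\pi^2}. \tag{5}
$$

The partial fraction expansion of $\tanh b$ gives $F(\Omega/2T)=2\sum_{m\ge1}\Omega^2/(\Omega^2+\omega_m^2)$. Thus $F$ is increasing, $F(b)\le b$, and $F(b)\le(\pi^2-8)b^2/\pi^2$. At a transition, Eq. (5) therefore implies

$$
\frac{T_c}{\Omega_0}\le\min\left(\frac{\lambda_Z}{2},\ \frac{\sqrt{\pi^2-8}}{2\pi}\sqrt{\lambda_Z}\right),\qquad \frac{\sqrt{\pi^2-8}}{2\pi}<0.2177. \tag{6}
$$

To prove Eq. (5), we compare the pairing and the mass renormalization produced by one electron energy $x$ and one boson energy $\Omega$. Put $p_m=(\omega_m^2+x^2)^{-1}$, and define $z_n$ and $R_n$ by

$$
z_n=T\sum_m v_\Omega(\omega_n-\omega_m)\frac{\omega_m}{\omega_n}\,p_m,\qquad z_n+R_n=T\sum_m v_\Omega(\omega_n-\omega_m)\,p_m .
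$$

Both are even in $\omega_n$, and even and continuous in $x$, so we may take $n\ge0$ and $x>0$. With $E_\pm=x\pm\Omega$, the usual one-boson frequency sum reads

$$
T\sum_m\frac{v_\Omega(\omega_n-\omega_m)}{i\omega_m-x}=J_0\sum_\pm\frac{\cosh(E_\pm/2T)}{i\omega_n-E_\pm},\qquad J_0=\frac{\Omega}{4\sinh(\Omega/2T)\cosh(x/2T)}. \tag{7}
$$

Its imaginary and real parts give

$$
z_n=J_0(h_n^++h_n^-),\qquad R_n=J_0\frac{\Omega}{x}(h_n^+-h_n^-),\qquad h_n^\pm=\frac{\cosh(E_\pm/2T)}{\omega_n^2+E_\pm^2}.
$$

We now use the product $\cosh(E/2T)=\prod_{m\ge0}(1+E^2/\omega_m^2)$ together with

$$
\omega_m^2+E_\pm^2=\frac{2x\Omega}{\gamma_m}(1\pm\gamma_m),\qquad \gamma_m=\frac{2x\Omega}{\omega_m^2+x^2+\Omega^2}.
$$

The denominator of $h_n^\pm$ cancels one factor of the product. Write $\prod_{m\ge0,\,m\ne n}(1\pm\gamma_m)=e_n\pm o_n$, where $e_n$ and $o_n$ collect the monomials of even and odd degree. Then

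$$
z_n=J\gamma_ne_n,\qquad R_n=J\frac{\Omega}{x}\gamma_no_n, \tag{8}
$$

with $J>0$ independent of $n$.

For $n\ge1$, let $e\pm o$ be the product with both factors $0$ and $n$ omitted. Then $\gamma_0o_0-\gamma_no_n=(\gamma_0-\gamma_n)\,o\ge0$. Moreover, every odd monomial is some $\gamma_m$ times an even one, so $o_0\le e_0\sum_{m\ge1}\gamma_m$. Since $(\Omega/x)\gamma_m\le2\Omega^2/(\Omega^2+\omega_m^2)$, we obtain for all $x$, $\Omega$, and $n$

$$
0\le R_n\le R_0\le F(\Omega/2T)\,z_0 . \tag{9}
$$

Let $[\,\cdot\,]_{\mathbf k}$ denote integration against the positive measure $\sum_{\mathbf k'}u_{\mathbf{kk}'}(d\Omega)A(\mathbf k',dx)$. Equation (1) gives $Z(\mathbf k,n)=1+[z_n]_{\mathbf k}$, which is bounded because $0\le z_n\le1/4T$. The Dyson equation gives $Z|G|^2=-\mathrm{Im}\,G/\omega_m=\int A\,p_m$. Set $\Delta=\phi/Z$ and normalize it so that $\sup|\Delta|=1$. For $r\ge1$, Eq. (2) yields

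$$
|\Delta(\mathbf k,n)|\le\frac{[z_n+R_n]_{\mathbf k}}{Z(\mathbf k,n)}\le1-\frac{1-[R_0]_{\mathbf k}}{Z(\mathbf k,n)} .
$$

This is compatible with $\sup|\Delta|=1$ only if

$$
\sup_{\mathbf k}\,[R_0]_{\mathbf k}\ge1 . \tag{10}
$$

Equations (9) and (10) prove Eq. (5). The band structure entered only through the positivity of $A$, and no assumption was made about the symmetry of the gap.

From here on we work in the isotropic model, and $r$ denotes the largest eigenvalue. Physical solutions exist at every temperature and filling [13]. Define

$$
\zeta_n=i\omega_n+\mu-\Sigma_n,\qquad G_n=\int\frac{N(E)\,dE}{\zeta_n-E},\qquad P_n=\int\frac{N(E)\,dE}{|\zeta_n-E|^2},
$$

and let $\tilde\omega_n=\mathrm{Im}\,\zeta_n$, $y_n=-\mathrm{Im}\,G_n$, and $V_l=V(2\pi Tl)$. The kernel of Eq. (2) is $TV_{n-m}P_m$. For $n\ge0$,

$$
\tilde\omega_n=\omega_n+T\sum_{m\ge0}(V_{n-m}-V_{n+m+1})\,y_m,\qquad P_n=\frac{y_n}{\tilde\omega_n}\le\frac1{\tilde\omega_n^2}, \tag{11}
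$$

and every term of the sum is nonnegative.

We can test Eq. (6) against the particle-hole symmetric flat band, $N(E)=\delta(E)$, with an Einstein phonon. Take $T=tU$ and $U/\Omega_0\to0$. Inserting $y_m\le1/\omega_m$ in Eq. (11) and using Eq. (7) gives $\lambda_Z\le(U/2\Omega_0)[1+o(1)]$ and $Z\to1$. Hence $r\to UT\sum_m\omega_m^{-2}=1/4t$. The band is unstable for any $t<1/4$, so the coefficient $1/2$ in Eq. (6) cannot be lowered.

The same band shows that the second coefficient cannot be lowered to the constant $C$ of Ref. [8]. Take $(2\pi T)^2=3\Omega_0^2$ and $U=8.3\,\pi^2T$. With $w_n=\tilde\omega_n/\pi T$ and $q_l=8.3/(1+3l^2)$, Eq. (11) becomes

$$
w_n=2n+1+\sum_{m\ge0}\frac{q_{n-m}-q_{n+m+1}}{w_m}.
$$

We treat this as a quadratic equation for $w_n$ and bound the terms with $m\ne n$, whose tails telescope. Dropping them gives $(w_0,w_1,w_2)\ge(3.04,\,4.70,\,6.30)$ and $w_m\ge8$ for $m\ge3$. These bounds give $(w_0,w_1,w_2)\le(3.29,\,5.40,\,7.09)$, then $w_1\ge5.23$, and finally $w_0\le3.27$.

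The symmetrized kernel $(q_{n-m}+q_{n+m+1})/w_nw_m$ thus has $00$, $01$, and $11$ entries of at least $0.970$, $0.153$, and $0.294$. Because $0.153^2>0.030\times0.706$, we have $r>1$. Yet $\lambda_Z\le2.27$, while $T^2/C^2\Omega_0^2>2.275$. The theorem for a constant density of states therefore fails for general bands if $\lambda$ is simply replaced by $\lambda_Z$.

We turn next to the bound at given bare coupling. Define

$$
\epsilon=\frac{\langle\Omega^2\rangle}{(2\pi T)^2},\quad \vartheta=\frac{\langle\Omega^4\rangle}{\langle\Omega^2\rangle^2},\quad \Lambda=\frac{Uy_0}{\pi},\quad \kappa=\Lambda\epsilon,\quad \kappa_*=\frac{\epsilon}{\pi}\sqrt{\frac UT}. \tag{12}
$$

*For every density of states, filling, and coupling strength,*

$$
T_c\le\left(\frac{\pi^2-8}{4\pi^3}\right)^{2/5}\big(U\langle\Omega^2\rangle^2\big)^{1/5}<0.187\,\big(U\langle\Omega^2\rangle^2\big)^{1/5}. \tag{13}
$$

To see this, pair the frequency transfers $\pm\nu_l=\pm2\pi Tl$ in the definition of $R_0$, which gives

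$$
R_0=\frac{T}{\omega_0}\sum_{l\ge1}v_\Omega(\nu_l)\,\nu_l\,(p_{l-1}-p_l).
$$

Hence $R_0/\Omega^2$ is largest as $\Omega\to0$. In that limit $z_0\to Tp_0$, so Eq. (9) gives $R_0\le(\pi^2-8)(\Omega/2\pi T)^2\,Tp_0$ for all $\Omega$. Integrating and using Eq. (10), we find

$$
r\ge1\quad\Longrightarrow\quad\kappa\ge\frac1{\pi^2-8}>\frac12 . \tag{14}
$$

On the other hand, the $m=0$ term of Eq. (11) gives $y_0[\pi T+T(U-V_1)y_0]\le1$. The left side increases with $y_0$. Since $V_1\le U\epsilon$, it is at least one at $y_0=(UT)^{-1/2}$ whenever $\kappa_*\le1$. Therefore

$$
\kappa_*\le1\quad\Longrightarrow\quad\kappa\le\kappa_* . \tag{15}
$$

An instability thus requires $\kappa_*\ge1/(\pi^2-8)$, which is Eq. (13).

To obtain the exact behavior at strong coupling, we compare the gap equation with the Allen–Dynes limit. Put $\lambda_l=V_ly_0/\pi$ and $Y_n=y_n/y_0$. Define a matrix $K$ and a diagonal matrix $D$, indexed by all integers, by

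$$
K_{nm}=(1-\delta_{nm})\lambda_{n-m},\qquad Y_nD_n=2n+1+\sum_{l\ne0}\lambda_lY_{n-l}.
$$

The kernel of Eq. (2) is then $\lambda_{n-m}/(\Lambda+D_m)$, so

$$
r=\sup_f\frac{(f,(\Lambda+K)f)}{(f,(\Lambda+D)f)},\qquad\text{while}\qquad 0\le\frac{\kappa}{l^2}-\lambda_l\le\frac{\kappa\vartheta\epsilon}{l^4}\quad(l\neq0). \tag{16}
$$

Let $K^0$ and $D^0$ be the matrices obtained by setting $\lambda_l=\kappa/l^2$ and $Y_n=\mathrm{sgn}\,\omega_n$. For $n\ge0$, we have $D^0_n=2n+1+2\kappa\sum_{l=1}^nl^{-2}$. Let $\kappa_\infty$ be the largest $\kappa$ for which $D^0-K^0\ge0$. This is the eigenvalue problem that defines $C$, and its known solution [7,8] is $1/\kappa_\infty=(2\pi C)^2=1.31814\ldots$.

The band structure enters the comparison through the single number

$$
\sigma=UT\int dE\,N(E)\left(\mathrm{Im}\,\frac1{\zeta_0-E}\right)^2\ \ge\ UTy_0^2 ,
$$

which we will bound from below in each application. Let $\delta=\epsilon(\vartheta+1/\sigma)$, and let $c$ denote sufficiently large absolute constants. *Every solution obeys*

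$$
r\ge1\ \Longrightarrow\ \kappa\ge\kappa_\infty-c\delta,\qquad\quad r\le1\ \text{and}\ \delta\le1/c\ \Longrightarrow\ \kappa\le\kappa_\infty+c\delta, \tag{17}
$$

*and at a transition with $\delta\le1/c$,*

$$
\left|\frac{T_c^2}{C^2\langle\Omega^2\rangle}-\lambda_Z\right|\le c\left(\vartheta+\frac1\sigma\right). \tag{18}
$$

The proof has three steps. The first shows that $Y_n$ is nearly constant, assuming for now that $D\ge0$ and $\kappa\ge1/2$. The functions $\psi_n(E)=\sqrt{UT}/(\zeta_n-E)$ have squared norm $\Lambda/(\Lambda+D_n)\le1$ in $L^2(N)$, so $\rho_n=\int N\psi_n\psi_0$ obeys $|\rho_n|\le1$. For $n\ge0$, the imaginary parts of $\psi_n$ and $\psi_0$ have the same sign. Hence

$$
1-\mathrm{Re}\,\rho_n\ge\tfrac12\|\psi_n-\bar\psi_0\|^2\ge\tfrac12\|\mathrm{Im}\,\psi_0\|^2=\sigma/2 .
$$

Separate the static term of the self-energy by writing

$$
\eta_n=\zeta_n+UTG_n=i\omega_n+\mu-T\sum_{l\ne0}V_lG_{n-l}.
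$$

The identity $UT(G_n-G_0)=-\rho_n(\zeta_n-\zeta_0)$ becomes

$$
UT(G_n-G_0)=-\frac{\rho_n}{1-\rho_n}(\eta_n-\eta_0).
$$

Equation (4) gives $|G_m-G_{m'}|\le2|m-m'|\,y_0$ for all $m$ and $m'$. It follows that $|\eta_n-\eta_0|\le2\pi Tn(1+\pi^2\kappa/3)$, and so

$$
|Y_n-1|\le\frac{4n(1+\pi^2\kappa/3)}{\sigma\Lambda}\le\beta n,\qquad\beta=\frac{22\epsilon}{\sigma}. \tag{19}
$$

Let $B_m=Y_m-\mathrm{sgn}\,\omega_m$. As for any sequence odd in $\omega_m$,

$$
\sum_{l\ne0}\lambda_lB_{n-l}=\sum_{m\ge0,\,m\ne n}(\lambda_{n-m}-\lambda_{n+m+1})B_m-\lambda_{2n+1}B_n . \tag{20}
$$

The coefficients in parentheses are nonnegative, and their sum against $2m+1$ is $(2n+1)(\lambda_{2n+1}+\sum_{l\ne0}\lambda_l)$. Therefore

$$
\Big|\sum_{l\ne0}\lambda_lB_{n-l}\Big|\le3\beta\kappa(2n+1),\qquad Y_nD_n\ge2n+1-\lambda_{2n+1}Y_n . \tag{21}
$$

The second inequality comes from applying Eq. (20) to $Y$ itself, and it needs no assumption on $D$ or $\kappa$.

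The second step compares the eigenvalues, assuming also that $\kappa\le2$. Let $\tilde r$ be the supremum in Eq. (16) with $\Lambda$ replaced by 4. Since $D\ge0$, the two denominators are comparable, so $\tilde r-1$ has the same sign as $r-1$. Let $r^0$ be the corresponding supremum for $K^0$ and $D^0$.

Equation (16) gives $\|K-K^0\|\le5\vartheta\epsilon$. Equation (21) gives $Y_n(4+D_n)\ge2n+1$ and $|Y_nD_n-D_n^0|\le6\beta(2n+1)+5\vartheta\epsilon$. Thus

$$
\left|\frac1{4+D_n}-\frac1{4+D_n^0}\right|=\frac{|B_nD_n^0+D_n^0-Y_nD_n|}{Y_n(4+D_n)(4+D^0_n)}\le7\beta+5\vartheta\epsilon .
$$

The Fourier transform of $K^0$ lies between $-\pi^2\kappa/6$ and $\pi^2\kappa/3$, so $0\le4+K^0\le11$. Replacing $K$ by $K^0$ changes $\tilde r$ by at most $5\vartheta\epsilon/4$ and turns it into the norm of $(4+K^0)^{1/2}(4+D)^{-1}(4+K^0)^{1/2}$. Replacing $D$ by $D^0$ in this norm then gives

$$
|\tilde r-r^0|\le c\delta . \tag{22}
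$$

Finally, $K^0-D^0+|2n+1|$ is proportional to $\kappa$, and $|2n+1|\le4+D_n^0\le12|2n+1|$. By the definition of $\kappa_\infty$, the difference $r^0-1$ has the sign of $\kappa-\kappa_\infty$ and magnitude at least $|\kappa/\kappa_\infty-1|/12$. This proves Eq. (17) under our provisional assumptions.

The third step removes those assumptions. Suppose $r\ge1$, so that $\kappa>1/2$ by Eq. (14). If $\kappa>1$, there is nothing to prove. If $\kappa\le1$, we use $Y_n\le2n+1$, which follows from Eq. (4), in the second inequality of Eq. (21) to get $D\ge0$.

Suppose instead that $r\le1$, where only $\kappa\ge1/2$ needs attention. A trial vector supported on $\pm\omega_n$ in Eq. (16) gives $D_n\ge\lambda_{2n+1}\ge0$. The first step therefore applies, and

$$
\kappa(1-\vartheta\epsilon)\le\lambda_1\le D_0\le1+3\beta\kappa .
$$

For small $\delta$, this forces $\kappa\le2$ and completes the proof of Eq. (17). Equation (18) follows on dividing by $\epsilon$, because $\kappa_\infty/\epsilon=T^2/C^2\langle\Omega^2\rangle$ and $|\lambda_Z-\Lambda|=|D_0-1|\le6\beta$.

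Our first application is the sharp form of Eq. (13). *Uniformly over all densities of states and fillings,*

$$
T_c\le T_\infty\left[1+c\,\vartheta\left(\frac{\langle\Omega^2\rangle}{U^2}\right)^{1/5}\right],\qquad T_\infty=\left(\frac{C^2}{\pi}\right)^{2/5}\big(U\langle\Omega^2\rangle^2\big)^{1/5}, \tag{23}
$$

where $(C^2/\pi)^{2/5}\approx0.1624$. Indeed, $\kappa_*=\kappa_\infty(T_\infty/T)^{5/2}$. An unstable solution with $T>T_\infty$ has $1/2<\kappa\le\kappa_*<1$ by Eqs. (14) and (15), so $\sigma\ge(\kappa/\kappa_*)^2\ge1/4$. Equation (17) then gives $(T_\infty/T)^{5/2}\ge1-c\vartheta\epsilon$, where $\epsilon\le(\langle\Omega^2\rangle/U^2)^{1/5}$. Since Eq. (13) bounds $T/T_\infty$ by $1.16$, Eq. (23) follows.

Every half-filled band reaches this limit. *For any fixed band, boson spectrum, and filling $0<\bar n<2$,*

$$
\lim_{U\to\infty}\frac{T_c}{T_\infty}=(1-\xi^2)^{1/5},\qquad\text{where}\quad \bar n=1+\frac2\pi\left(\arcsin\xi+\xi\sqrt{1-\xi^2}\right). \tag{24}
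$$

To prove this, take any sequence of solutions with $U\to\infty$ and $T/T_\infty\to t\in(0,\infty)$, and put $s=\sqrt{UT}$. Then $\epsilon$, $T/s$, and $W/s$ all tend to zero. The $m=n$ term of Eq. (11) gives $|G_n|^2\le P_n\le1/[s^2(1-\epsilon)]$. Hence $\Sigma_n=s^2G_n+O(\epsilon s)$ and, with energies measured from within the band, $\zeta_nG_n=1+O(W/s)$. Uniformly in $n$,

$$
sG_n\left(\frac{i\omega_n+\mu}{s}-sG_n\right)=1+o(1).
$$

The local spectral function has mean $-\mu+O(W)$ and variance $T\sum_lV_l+O(W^2)\simeq s^2$. By Chebyshev's inequality, $\mu/s$ stays bounded at fixed filling, and we may pass to a subsequence on which $\mu/2s\to\xi$.

The points $i\omega_n/s$ become dense on the imaginary axis, so the rescaled spectral function converges to a semicircle of radius 2 centered at $-2\xi$. Its occupation fixes $\xi\in(-1,1)$ as in Eq. (24). The equation at $n=0$ gives $sy_0\to\sqrt{1-\xi^2}$. Thus $\sigma$ stays bounded away from zero, $\delta\to0$, and $\kappa\to\kappa_\infty t^{-5/2}\sqrt{1-\xi^2}$. By Eq. (17), the solutions are eventually unstable if $t<(1-\xi^2)^{1/5}$ and stable if $t>(1-\xi^2)^{1/5}$. Together with Eq. (13), this proves Eq. (24).

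The lower bound on $\sigma$ also shows that the right side of Eq. (18) stays bounded at $T_c$ as $U\to\infty$. Hence $T_c=C\sqrt{\lambda_Z\langle\Omega^2\rangle}\,[1+O(1/\lambda_Z)]$ for every band and filling, which is the collapse found in Ref. [4].

Our second application shows that the collapse does not require the damping to exceed the band width. Let $N(E)$ be symmetric about the Fermi level and nonincreasing in $|E|$, and take a particle-hole symmetric solution. This class includes logarithmic, power-law, and delta-function peaks. *At every transition, whatever the peak, band width, or coupling,*

$$
\left|\frac{T_c^2}{C^2\langle\Omega^2\rangle}-\lambda_Z\right|\le c\,\vartheta . \tag{25}
$$

For an Einstein phonon $\vartheta=1$, so the entire effect of such a singularity is at most a universally bounded shift of $\lambda_Z$.

For the proof, let $I(\Gamma)=\int N(E)\,dE/(E^2+\Gamma^2)$. The function $\Gamma I(\Gamma)=\int N(\Gamma u)\,du/(1+u^2)$ is nonincreasing, and $y_n=\tilde\omega_nI(\tilde\omega_n)$. Suppose that the largest $y_n$ were some $y_j>y_0$. Then $\tilde\omega_j<\tilde\omega_0\le\pi T+UTy_j$ by Eq. (11). But averaging $Y_jD_j\ge\lambda_{2j+1}Y_j$ with the second inequality of Eq. (21) gives $Y_jD_j\ge3/2$. This means $\tilde\omega_j\ge\tfrac32\pi T+UTy_j$, a contradiction.

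Hence $Y_n\le1$, and Eq. (20) gives $\lambda_1\le D_0\le1$. The Cauchy–Schwarz inequality gives $\lambda_1\ge\kappa/(1+\vartheta\epsilon)$. We conclude that

$$
\lambda_Z\le\Lambda\le\frac1\epsilon+\vartheta,\qquad \sigma=-\tfrac12UT\,\tilde\omega_0I'(\tilde\omega_0)\ge\tfrac12UT\,I(\tilde\omega_0)=\frac{\Lambda}{2(\Lambda+D_0)} .
$$

If $\vartheta\epsilon$ is small, Eq. (14) gives $\Lambda\ge1$, so $\sigma\ge1/4$ and Eq. (18) applies. Otherwise $1/\epsilon\le c\vartheta$, and both terms in Eq. (25) are at most of order $\vartheta$. This completes the proof.

We can now eliminate $\lambda_Z$. We have $UT\,I(\tilde\omega_0)=1+O(\epsilon)$, $\tilde\omega_0=\pi T(1+\lambda_Z)$, and $-2\le d\ln I/d\ln\Gamma\le-1$. For small $\vartheta\epsilon$, Eq. (25) therefore gives a closed equation for $T_c$:

$$
UT_c\int\frac{N(E)\,dE}{E^2+\Gamma^2}=1+O(\vartheta\epsilon),\qquad\Gamma=\frac{\pi T_c^3}{C^2\langle\Omega^2\rangle}. \tag{26}
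$$

If $N(E)\simeq N_a|E|^{-a}$ near the Fermi level, with $0\le a<1$, and $\Gamma$ is small on the scale of the band, it reduces to

$$
T_c\simeq\left[\frac{UN_a\,(C^2\langle\Omega^2\rangle)^{1+a}}{\pi^a\cos(\pi a/2)}\right]^{1/(2+3a)} . \tag{27}
$$

To find the isotope effect, rescale all boson frequencies by a fixed factor at constant $U$, and define $\alpha=\tfrac12\,\Delta\ln T_c/\Delta\ln\Omega$. Between the two transitions, $\Delta\ln I=-(1+a)\,\Delta\ln\Gamma$ for some $a\in[0,1]$, which is the exponent of the singularity in the power-law case. Equation (26) gives

$$
\alpha=\frac{1+a}{2+3a}+O(\vartheta\epsilon). \tag{28}
$$

At very strong coupling, $\alpha$ is therefore confined between $2/5$ and $1/2$ for this whole class. It is $5/11$ for a fourth-root singularity, $3/7$ for a square-root singularity, and $2/5$ for a flat band. By Eq. (24), every band gives $2/5$ as $U\to\infty$. The values 0.40 to 0.43 found for the singular bands of Ref. [4] fall in this range, although their couplings are too small for Eq. (28) to be controlled.

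These results have a simple interpretation. The $l=0$ term of the interaction describes thermal phonons, which scatter like impurities and cancel from the gap equation when the density of states is constant [6,14]. In a general band they broaden the spectrum and limit the density of states to $1/(\pi\sqrt{UT})$. For purely static scattering, this limit and the semicircular shape are familiar from random matrix theory [15], and Eq. (15) is the counterpart for a retarded interaction. Inserting the limiting density of states into the Allen–Dynes formula gives exactly $T_\infty$.

For the cuprates, the relevant result is Eq. (5), which we compare with the data of Ref. [4] in Table I. The YBCO and BSCCO bands already reach about 80% of the ceiling, so no change of dispersion can raise their $T_c$ by as much as 30% at the same $\lambda_Z$. With $\Omega_0=500$ K, a transition at 95 K requires $\lambda_Z>0.88$, and $\lambda_Z\le0.4$ implies $T_c<59$ K. Radtke and Norman left open the effects of additional bands and of momentum-dependent screening. Equation (5) covers both: they can help only by increasing the mass renormalization of some state.

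In conclusion, we have shown that Eliashberg theory limits $T_c$ independently of the band structure. The limit at given self-consistent coupling is sharp at weak coupling and holds for any number of bands and any gap symmetry. The limit at given bare coupling grows only as $U^{1/5}$, and every half-filled band attains it asymptotically. The universal curve seen numerically at very strong coupling is the Allen–Dynes law, with relative corrections of order $1/\lambda_Z$. We have not determined the best coefficient of $\sqrt{\lambda_Z}$ in Eq. (6), which exceeds $C$ and is less than $0.2177$, or whether the flat band is exactly optimal at finite coupling. A Van Hove mechanism that exceeds Eq. (5) must rely on physics outside Eqs. (1)–(3), such as vertex corrections.

---

[1] J. Labbé, S. Barišić, and J. Friedel, Phys. Rev. Lett. **19**, 1039 (1967); J. E. Hirsch and D. J. Scalapino, Phys. Rev. Lett. **56**, 2732 (1986); R. S. Markiewicz, arXiv:cond-mat/9611238.

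[2] A. A. Abrikosov, J. C. Campuzano, and K. Gofron, Physica C **214**, 73 (1993).

[3] P. Horsch and H. Rietschel, Z. Phys. B **27**, 153 (1977); W. E. Pickett, Phys. Rev. B **26**, 1186 (1982); R. J. Radtke, K. Levin, H.-B. Schüttler, and M. R. Norman, arXiv:cond-mat/9305038.

[4] R. J. Radtke and M. R. Norman, Phys. Rev. B **50**, 9554 (1994), arXiv:cond-mat/9404081.

[5] G. Romare, D. Shaffer, A. Levchenko, E. Huang, and I. Esterlis, arXiv:2604.13161.

[6] P. B. Allen and R. C. Dynes, Phys. Rev. B **12**, 905 (1975).

[7] M. K.-H. Kiessling, B. L. Altshuler, and E. A. Yuzbashyan, J. Stat. Phys. **192**, 69, 93, and 94 (2025). Their $\mathfrak g(2)$ is our $1/\kappa_\infty$.

[8] Kondratev, Zenodo preprint, doi:10.5281/zenodo.22848039 (2026); D. Rens, arXiv:2611.20496. The latter also reviews the 1977 argument of C. R. Leavens.

[9] L. Rademaker, Y. Wang, T. Berlijn, and S. Johnston, arXiv:1507.03967.

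[10] R. Ojajärvi, T. Hyart, M. A. Silaev, and T. T. Heikkilä, arXiv:1801.01794.

[11] P. B. Allen and B. Mitrović, Solid State Phys. **37**, 1 (1982).

[12] I. Esterlis *et al.*, Phys. Rev. B **97**, 140501(R) (2018).

[13] The sequences $\Sigma_n=\int S(dx)/(i\omega_n-x)$, with $S\ge0$ of mass at most $M=T\sum_lV_l$, form a convex set that is compact under pointwise convergence. Each gives a Green's function of the form (4). By Eq. (7), Eq. (1) maps this set continuously into itself, so the Schauder–Tychonoff theorem supplies a solution at fixed $\mu$. To fix the filling, adjoin the map $\mu\mapsto\mu+T[\bar n-\bar n(\Sigma,\mu)]$, truncated to a large interval. A fixed point cannot lie at an endpoint, because the spectral function has bounded variance and so $\bar n(\Sigma,\mu)\to2$ or $0$ uniformly as $\mu\to\pm\infty$. For symmetric $N(E)$, restricting to even $S$ and $\mu=0$ gives a particle-hole symmetric solution.

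[14] A. J. Millis, S. Sachdev, and C. M. Varma, Phys. Rev. B **37**, 4975 (1988).

[15] L. A. Pastur, Theor. Math. Phys. **10**, 67 (1972); P. Biane, Indiana Univ. Math. J. **46**, 705 (1997).

**Table I.** Self-consistent couplings and critical temperatures reported in Ref. [4] for $\Omega_0=500$ K, with the ceiling from Eq. (5) at the same $\lambda_Z$, rounded up. The YBCO labels give the band width in eV and the type of saddle point, extended or bifurcated.

| | Constant $N(E)$ | LSCO | YBCO (1, ext) | YBCO (2, ext) | YBCO (2, bf) | BSCCO |
|---|---|---|---|---|---|---|
| $\lambda_Z$ | 0.59 | 1.07 | 0.96 | 1.30 | 1.29 | 1.45 |
| $T_c$ (K) | 30.5 | 78.0 | 77.9 | 95.0 | 94.9 | 105 |
| Ceiling (K) | 75 | 106 | 100 | 118 | 118 | 126 |
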